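\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fd}{\operatorname{FD}}
\newcommand{\fdd}{\operatorname{FDD}}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\OR}{\operatorname{OR}}

\title{Fréchet Lower Bounds for $c$-packed Curves\\ in Three and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euclidean Fréchet distance between $c$-packed curves in low
dimension. It can be $(1+\eps)$-approximated in $\widetilde O(cn/\sqrt{\eps})$
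time, and for $d\geq5$ this is optimal under the Orthogonal Vector Hypothesis
(OVH). In 2014, Bringmann asked whether $\widetilde O(cn)$ time suffices for
$d\in\{2,3,4\}$, possibly even for an exact algorithm.

Assuming OVH, we show that the answer is no for $d=3$ and $d=4$, for both the
continuous and the discrete distance. In $\bR^3$ we exclude running time
$O((cn/\eps^{1/12})^{1-\delta})$, and we show that the exact distance between
$\sqrt n$-packed curves requires $n^{5/3-o(1)}$ time. In $\bR^4$ we exclude
running time $O((cn/\eps^{1/4})^{1-\delta})$. There, the exact distance requires
$n^{2-o(1)}$ time even for $\kappa$-straight curves with $\kappa$ arbitrarily
close to~$1$, which is tight. We do not settle the case $d=2$.
\end{abstract}

\section{Introduction}

The Fréchet distance compares two curves while respecting the order of their
points. Two walkers each follow one curve from start to end, neither may step
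back, and they try to keep their largest distance small. This sensitivity to
order has made it a standard measure for comparing trajectories.

\subparagraph{Computing the Fréchet distance.}
For curves with $n$ vertices, Alt and Godau~\cite{AG95} compute the continuous
distance in $O(n^2\log n)$ time, and Eiter and Mannila~\cite{EM94} compute the
discrete distance in $O(n^2)$ time. Later exact algorithms save only logarithmic
factors~\cite{CH26}. Bringmann~\cite{Bri14} showed that a polynomial saving would
refute the Orthogonal Vector Hypothesis (OVH). Buchin, Ophelders and
Speckmann~\cite{BOS19} extended this to every approximation factor below $3$,
already in $\bR^1$. Larger constant factors can be achieved in strongly
subquadratic time~\cite{CHZ25,HO26,HWZ26}.

\subparagraph{Packed curves.}
For factors close to $1$, one has to restrict the input. The best-studied
restriction is \emph{$c$-packedness}, which bounds the length of a curve inside
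any ball by $c$ times the radius. The following is known for two such curves in
$\bR^d$.
\begin{itemize}
\item \emph{Upper bounds:} Driemel, Har-Peled and Wenk~\cite{DHW12} compute a
$(1+\eps)$-approximation in $\widetilde O(cn/\eps)$ time. Bringmann and
Künnemann~\cite{BK17} reduce this to $\widetilde O(cn/\sqrt\eps)$. Recent work
removes the dependence on $\log n$~\cite{BDHR26}, or needs only one curve to be
packed~\cite{CHHO25}.
\item \emph{Lower bounds for $d\geq2$:} Under OVH, there is no
$1.001$-approximation in time $O((cn)^{1-\delta})$~\cite{Bri14}.
\item \emph{Lower bounds for $d\geq5$:} Under OVH, there is no
$(1+\eps)$-approximation in time
$O(\min\{cn/\sqrt\eps,n^2\}^{1-\delta})$~\cite{Bri14}.
\end{itemize}

\subparagraph{The case for low dimensions.}
Thus, the factor $1/\sqrt\eps$ is justified only from dimension five onwards,
whereas physical trajectories have two or three spatial coordinates. The reason is
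geometric. To make a hard instance packed, one spreads its parts out without
changing the distances between the two curves. Bringmann uses two arbitrarily
large point sets in which all pairs across the sets are at the same distance.
Such sets exist only from $\bR^4$ on, and his hard instance takes a further
dimension. For $d\leq4$, to our knowledge, no lower bound above
$(cn)^{1-\delta}$ was known for the Euclidean distance, not even for exact
algorithms.

\subparagraph{Problem statement:}
Bringmann~\cite[Section~5]{Bri14} closes with three open questions. The first was
answered in~\cite{CHZ25} and the third in~\cite{BK17}. We consider the second:
\emph{For $d\in\{2,3,4\}$, can the Fréchet distance of $c$-packed curves be
$(1+\eps)$-approximated, or even computed exactly, in $\widetilde O(cn)$ time?}
Here $\widetilde O$ hides factors polylogarithmic in $n$, $c$ and $1/\eps$. We
address three parts of this question.

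(1) Three dimensions. \emph{Is a polynomial dependence on $1/\eps$ necessary in
$\bR^3$, where large equidistant sets do not exist?}

(2) Four dimensions. \emph{Is it necessary in $\bR^4$, even for constant $c$?}

(3) Exact algorithms. \emph{Does packedness, or the stronger assumption of
$\kappa$-straightness~\cite{AKW04}, make the exact distance easy in these
dimensions?}

\subparagraph{Contribution.}
We answer Bringmann's question negatively for $d=3$ and $d=4$.
Table~\ref{tab:results} lists the bounds. All of them assume OVH and hold for both
the continuous and the discrete distance.

(1) Three dimensions. Our main result is that in $\bR^3$ a
$(1+\eps)$-approximation costs an extra factor of essentially
$\min\{c,\,n/c,\,\eps^{-1/4}\}^{1/3}$ on top of $cn$. This holds for every
polynomial choice of $c$ and $\eps$.

(2) Four dimensions. In $\bR^4$ the extra factor is $\min\{n/c,\,\eps^{-1/4}\}$,
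also for constant $c$. For $\eps\leq(c/n)^4$, this matches the quadratic
algorithms.

(3) Exact algorithms. In $\bR^3$, exact algorithms need essentially
$c^{2/3}n^{4/3}$ time for $c\geq\sqrt n$. In $\bR^4$, they need essentially
quadratic time even if both curves are $1.001$-straight.

\subparagraph{Our approach.}
We build on the \emph{origin paths} of Conradi, van der Hoog, Uldahl and
Rotenberg~\cite{CHUR26}. To obtain lower bounds for low-density curves, they keep
a hard instance in one or two coordinates and use the other coordinates to drag it
along two paths that are nearly equidistant. Their paths follow diagonals, which
are equidistant under the $\ell_1$ norm. Under the $\ell_2$ norm they instead scale
up the hard instance until it dominates the origin paths. For packed curves we
need the opposite: the origin paths must be much longer than the edges of the hard
instance.

We therefore shrink the instance until only the second-order expansion of the
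Euclidean distance matters. (The algorithm of~\cite{BK17} exploits the same
expansion.) In $\bR^4$, two parabolas then serve as origin paths. In $\bR^3$, we
give up on making all pairs equidistant. We place parts of the instance at $M$
\emph{sites} per curve, such that the pairs of sites at the correct distance are
the $\Theta(M^{4/3})$ incidences of an extremal point--line
configuration~\cite{ST83,Ele02}. Some of the other pairs are too close, and these
would give the walkers a free passage. We block them by a detour to a mirrored
configuration in which ``too close'' and ``too far'' are exchanged.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Dim.} & \textbf{Curves} & \textbf{Factor} & \textbf{Running time} & \textbf{Ref.}\\
\midrule
any & $c$-packed & $1+\eps$ & $\widetilde O(cn/\sqrt\eps)$ & \cite{BK17}\\
$\geq2$ & $c$-packed & $1.001$ & $\nexists\,O((cn)^{1-\delta})$ & \cite{Bri14}\\
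$\geq5$ & $c$-packed & $1+\eps$ & $\nexists\,O(\min\{cn/\sqrt\eps,\,n^2\}^{1-\delta})$ & \cite{Bri14}\\
\midrule
$3$ & $c$-packed & $1+\eps$ & $\nexists\,O((cn\cdot\min\{c,\,n/c,\,\eps^{-1/4}\}^{1/3})^{1-\delta})$ & Thm.~\ref{thm:3d}\\
$3$ & $c$-packed & exact & $\nexists\,O(\min\{c^{4/3}n,\,c^{2/3}n^{4/3}\}^{1-\delta})$ & Cor.~\ref{cor:exact}\\
$4$ & $c$-packed & $1+\eps$ & $\nexists\,O(\min\{cn/\eps^{1/4},\,n^2\}^{1-\delta})$ & Thm.~\ref{thm:4d}\\
$4$ & $\kappa$-straight, $\kappa>1$ & exact & $\nexists\,O(n^{2-\delta})$ & Thm.~\ref{thm:straight}\\
\bottomrule
\end{tabular}
\caption{Previous (top) and new (bottom) bounds under the $\ell_2$ norm. Each
lower bound assumes OVH and applies to all $\delta>0$.}
\label{tab:results}
\end{table}

\section{Preliminaries}

A curve is given by a sequence of vertices, with consecutive vertices joined by
edges. A single vertex is also a curve. We write $P\circ Q$ for the concatenation
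of two vertex sequences. A curve is \emph{$c$-packed} if its length inside every
Euclidean ball of radius $r$ is at most $cr$. It is \emph{$\kappa$-straight} if
each subcurve is at most $\kappa$ times as long as the distance between its
endpoints. Such a curve is $2\kappa$-packed~\cite{DHW12}.

\subparagraph{Traversals.}
In a \emph{continuous traversal} of $(P,Q)$, a $P$-walker and a $Q$-walker move
continuously and monotonically from the start to the end of their curves. In a
\emph{discrete traversal} they stand on vertices, and in each step one or both
advance to the next vertex. The Fréchet distances $\fd(P,Q)$ and $\fdd(P,Q)$ are
the minimum, over continuous and discrete traversals respectively, of the largest
Euclidean distance between the walkers. We have $\fd\leq\fdd$~\cite{EM94}. A
\emph{$(1+\eps)$-approximation} of a value $x$ is a number in $[x,(1+\eps)x]$.

\subparagraph{Lower bounds and OVH.}
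An instance of the Orthogonal Vector problem consists of two sets
$A,A'\subseteq\{0,1\}^b$ of at most $N$ vectors each. It is a YES instance if
$u\cdot u'=0$ for some $u\in A$ and $u'\in A'$, and a NO instance otherwise.

\begin{hypothesis}[OVH~\cite{Wil05}]
For no $\delta>0$ can the Orthogonal Vector problem be solved in
$N^{2-\delta}b^{O(1)}$ time.
\end{hypothesis}

This is the version used in~\cite{Bri14}. It follows from the hypothesis that
CNF-SAT with \emph{unbounded} clause width has no algorithm exponentially faster
than exhaustive search~\cite{Wil05}. The recently announced subexponential
algorithms for bounded width are not known to refute that
hypothesis~\cite{KPSXZ26}. Appendix~\ref{app:formula} shows that all our results
also hold under an assumption weaker than OVH. Our reductions are deterministic,
and all coordinates are rationals with logarithmically many bits.

\section{Hardness gadgets for packed curves}

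We first replace the Euclidean distance by its second-order expansion. We then
construct Boolean gadgets for this simpler cost function.

\subsection{From flat curves to packed curves}

\begin{definition}
Fix $d\in\{3,4\}$. A \emph{flat point} is a triple
$p=(h,y,z)\in\bR\times\bR^{d-2}\times\bR$. We call $h$ its \emph{height}, $y$ its
\emph{origin} and $z$ its \emph{lane}. The \emph{cost} of two flat points is
\[
  \Phi(p,p')=h+h'+\|y-y'\|^2+(z-z')^2 .
\]
A pair of flat curves \emph{accepts} if it has a discrete traversal in which all
costs are at most $0$. A continuous traversal is \emph{cheap} if all its costs are
less than $1$. The pair \emph{rejects} if it has no cheap traversal.
\end{definition}

The function $\Phi$ is convex in $(p,p')$. It does not change when we translate
the origins and lanes of both points by the same vector. The \emph{shadow} of an
edge $e$ is its projection to the $(y,z)$-coordinates, and the \emph{weight}
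$\omega(e)$ is one plus the length of the shadow.

\begin{definition}
A set of flat edges, or a flat curve, is \emph{$c$-sparse} if for every ball of
radius $r\geq1$ in $(y,z)$-space, the sum of $\min\{r,\omega(e)\}$ over the edges
$e$ whose shadow meets the ball is at most $cr$.
\end{definition}

Adding an arbitrary edge to a $c$-sparse set makes it $(c+1)$-sparse.

\begin{lemma}\label{lem:embed}
Let $P$ and $Q$ be $c$-sparse flat curves with heights in $[-H,H]$, where
$H\geq1$, and suppose that $(P,Q)$ accepts or rejects. Put $\tau=1/(2H)$ and map
the curves to $\bR^d$ by
\[
  P\ni(h,y,z)\mapsto(-\tau^2h/2,\ \tau y,\ \tau z),\qquad
  Q\ni(h,y,z)\mapsto(1+\tau^2h/2,\ \tau y,\ \tau z).
\]
The images are $2c$-packed. For $\eps\leq1/(16H^2)$, a $(1+\eps)$-approximation of
their continuous or discrete Fréchet distance tells us whether $(P,Q)$ accepts or
rejects.
\end{lemma}

\begin{proof}
Both maps are affine, so they preserve traversals. The images of $p\in P$ and
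$p'\in Q$ have squared distance
\[
  \bigl(1+\tau^2(h+h')/2\bigr)^2+\tau^2\|y-y'\|^2+\tau^2(z-z')^2
  =1+\tau^2\Phi(p,p')+\tau^4(h+h')^2/4 .
\]
The last term lies between $0$ and $\tau^4H^2=\tau^2/4$. If the pair accepts, the
images thus satisfy $\fd^2\leq\fdd^2\leq1+\tau^2/4$. If it rejects, they satisfy
$\fdd^2\geq\fd^2\geq1+\tau^2$. Since $\eps\leq\tau^2/4\leq1/16$, we have
$(1+\eps)^2(1+\tau^2/4)\leq(1+\tau^2/4)^3<1+\tau^2$. So the approximation
separates the two cases.

Packedness is invariant under scaling, so we scale an image by $1/\tau$. Its first
coordinate then varies by at most $\tau H=1/2$, and its other coordinates are
$(y,z)$. Hence the image of an edge $e$ has length at most $\omega(e)$. Consider a
ball of radius $r$ and its projection to $(y,z)$-space. If $r\geq1$, each edge
whose shadow meets the projection contributes length at most
$2\min\{r,\omega(e)\}$, for a total of at most $2cr$. If $r<1$, sparsity for the
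concentric unit ball shows that at most $c$ edges meet the ball. Each contributes
at most $2r$.
\end{proof}

\subsection{Conjunctions and disjunctions}

\begin{definition}
For $\rho\geq1$, a \emph{$\rho$-gadget} is a flat curve $U$ whose endpoints have
lane $0$ and whose points satisfy $|h|\leq\rho^2$, $\|y\|\leq\rho$ and
$-\rho\leq z\leq0$. Its \emph{hat} $\hat U$ is obtained by prepending a copy of
the first vertex and appending a copy of the last vertex, both moved to lane
$4\rho$.
\end{definition}

A $\rho$-gadget is also a $\rho'$-gadget for all $\rho'\geq\rho$. If $(U,V)$
accepts then so does $(\hat U,\hat V)$, since the walkers can take the two new
edges simultaneously. The next lemma is a converse: hats force the walkers to
enter and leave gadgets together.

\begin{lemma}\label{lem:sync}
Let $U,V_1,\dots,V_l$ be $\rho$-gadgets. Suppose that during a time interval $I$
of a cheap traversal, the $P$-walker passes all of $\hat U$. Suppose that during
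$I$ the $Q$-walker stays on a curve of height at least $-\rho^2$ that consists of
$\hat V_1,\dots,\hat V_l$ and of edges in lanes $z\geq4\rho$. Then there is an
index $j$ such that $(U,V_j)$ does not reject. Moreover, during $I$ the $Q$-walker
moves from a point of positive lane on the first edge of $\hat V_j$ to a point of
positive lane on its last edge.
\end{lemma}

\begin{proof}
Throughout $I$ we have $(z-z')^2<1+2\rho^2$, so the lanes of the walkers differ by
less than $2\rho$. Let $t\in I$ be a time at which the $P$-walker is on $U$. Both
lanes are then less than $2\rho$, so the $Q$-walker is on some $\hat V_j$. Let
$t^-$ be the last time before $t$, and $t^+$ the first time after $t$, at which
one of the walkers has lane at least $4\rho$. Both times lie in $I$, because
$\hat U$ starts and ends in lane $4\rho$. During $[t^-,t^+]$ the walkers stay on
$\hat U$ and $\hat V_j$.

At time $t^-$ both lanes exceed $2\rho$, so each walker is on the first or last
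edge of its hat. Neither is on the last edge, since the lane increases along that
edge and is below $2\rho$ at time $t$. Symmetrically, at time $t^+$ both walkers
are on their last edges, in lanes above $2\rho$. Now replace every lane $z$ by
$\min\{z,0\}$. This increases no cost, and it contracts the first and last edge of
each hat to the endpoints of its gadget. The motion during $[t^-,t^+]$ thereby
becomes a cheap traversal of $(U,V_j)$.
\end{proof}

For $\rho$-gadgets $U_1,\dots,U_k$, let $\AND(U_1,\dots,U_k)$ be the curve
$\hat U_1\circ\dots\circ\hat U_k$ with all lanes decreased by $4\rho$. It is a
$5\rho$-gadget.

\begin{lemma}\label{lem:and}
The pair $(\AND(U_1,\dots,U_k),\AND(V_1,\dots,V_k))$ accepts if all pairs
$(U_i,V_i)$ accept. It rejects if some pair $(U_i,V_i)$ rejects.
\end{lemma}

\begin{proof}
If all pairs accept, we concatenate the traversals of the pairs
$(\hat U_i,\hat V_i)$ by simultaneous steps. Conversely, consider a cheap
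traversal. For each $i$, Lemma~\ref{lem:sync} gives an index $j(i)$ such that
$(U_i,V_{j(i)})$ does not reject. Its last claim implies $j(1)<\dots<j(k)$. Hence
$j(i)=i$ for all $i$.
\end{proof}

Our disjunction follows the pattern of Bringmann's~\cite{Bri14}. Define
\[
  S=(-64\rho^2,0,4\rho),\quad T=(-64\rho^2,0,6\rho),\quad
  S^*=(64\rho^2,0,4\rho),\quad T^*=(64\rho^2,0,6\rho).
\]
For $\rho$-gadgets $U_1,\dots,U_k$ and $V_1,\dots,V_l$, consider
\[
  P=T\circ(S\circ\hat U_1\circ T)\circ\dots\circ(S\circ\hat U_k\circ T),\qquad
  Q=T\circ S^*\circ\hat V_1\circ\dots\circ\hat V_l\circ T^*\circ T .
\]
Let $\OR(U_1,\dots,U_k)$ and $\OR'(V_1,\dots,V_l)$ be $P$ and $Q$ with all lanes
decreased by $6\rho$. Both are $8\rho$-gadgets.

\begin{lemma}\label{lem:or}
The pair $(\OR(U_1,\dots,U_k),\OR'(V_1,\dots,V_l))$ accepts if some pair
$(U_i,V_j)$ accepts. It rejects if all pairs $(U_i,V_j)$ reject.
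\end{lemma}

\begin{proof}
We argue about $P$ and $Q$. The cost between $S$ or $T$ and any vertex of a hat is
at most $(-64+1+1+49)\rho^2<0$. Also, $\Phi(S,T)$ and $\Phi(T,T)$ are negative,
and $\Phi(S,S^*)=\Phi(T,T^*)=0$.

Suppose that $(U_i,V_j)$ accepts. First, the $P$-walker goes to the copy of $S$
just before $\hat U_i$. Next, the $Q$-walker goes to the start of $\hat V_j$. The
$P$-walker steps onto $\hat U_i$, the two traverse $(\hat U_i,\hat V_j)$, and the
$P$-walker steps to $T$. Finally, the $Q$-walker and then the $P$-walker go to the
ends of their curves. No cost is positive.

Conversely, consider a cheap traversal. Let the $Q$-walker be on $S^*$ at time
$t_0$ and on $T^*$ at time $t_1>t_0$. All heights of $P$ are at least $-64\rho^2$.
So at both times the $P$-walker has height less than $-64\rho^2+1$, and it is not
on a hat. Moreover, its lane is less than $4\rho+1$ at time $t_0$ and greater than
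$6\rho-1\geq4\rho+1$ at time $t_1$.

Removing the hats splits $P$ into pieces. A piece consists of an edge descending
from a hat to $T$, the edge from $T$ to $S$, and an edge from $S$ to the next hat.
The first piece lacks the descending edge, and the last piece has only this edge.
A descending edge loses at least $63$ in height. Its points of height less than
$-64\rho^2+1$ therefore have lane greater than $6\rho-2\rho/63>4\rho+1$. So at
time $t_0$ the $P$-walker is not on a descending edge, and its lane cannot
increase on the rest of its piece. At time $t_1$ it is thus on a later piece, and
it has passed some $\hat U_i$ during $[t_0,t_1]$. By Lemma~\ref{lem:sync}, some
pair $(U_i,V_j)$ does not reject.
\end{proof}

These two gadgets yield a hard instance that does not use the origin coordinates.

\begin{lemma}[2D hardness]\label{lem:core}
There is an integer $B=b^{O(1)}$ with the following property. Given nonempty sets
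$A,A'\subseteq\{0,1\}^b$ of size at most $M$, we can construct in $O(BM)$ time two
$B$-gadgets $G(A)$ and $G'(A')$ with at most $BM$ vertices and origin $0$
throughout. The first depends only on $A$ and the second only on $A'$. They accept
if $(A,A')$ is a YES instance and reject otherwise.
\end{lemma}

\begin{proof}
For $u\in A$, let $U_u$ be the $\AND$ of the $b$ single points $(u_j,0,0)$. For
$u'\in A'$, let $V_{u'}$ be the $\AND$ of the points $(u'_j-1,0,0)$. The $j$th
pair of points has cost $1$ if $u_j=u'_j=1$, and cost at most $0$ otherwise. By
Lemma~\ref{lem:and}, $(U_u,V_{u'})$ accepts if $u\cdot u'=0$ and rejects
otherwise. Let $G(A)$ be the $\OR$ of all $U_u$ and $G'(A')$ the $\OR'$ of all
$V_{u'}$. By Lemma~\ref{lem:or}, the claim holds with $B=40b$.
\end{proof}

\subsection{A disjunction that stays sparse}

Lemma~\ref{lem:or} places all inputs on top of each other. To cover all ranges of
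$c$ and $\eps$, we also need a disjunction that places them side by side.
Bringmann~\cite{Bri14} has a gadget for this purpose. We give a different one that
fits flat curves. Below, $e_1$ and $e_2$ are unit vectors along the origin axes.

\begin{lemma}\label{lem:chain}
Let $U_1,V_1,\dots,U_k,V_k$ be $c$-sparse $\rho$-gadgets, where $c\geq1$. In
linear time we can construct $O(c)$-sparse flat curves $P$ and $Q$ with $O(k)$
additional vertices and heights in $[-625\rho^2,625\rho^2]$. They accept if some
pair $(U_i,V_i)$ accepts, and they reject if all pairs $(U_i,V_i)$ reject.
\end{lemma}

\begin{proof}
Put $Y=16\rho$ and translate the origins of $\hat U_i$ and $\hat V_i$ by $iYe_1$.
Define
\[
  r_i=(-625\rho^2,(i+\tfrac12)Ye_1,4\rho),\qquad
  v_i=(0,iYe_1,4\rho),\qquad w_i=(-27\rho^2,iYe_1,4\rho).
\]
For $1\leq i<k$, the \emph{detour} $D_i$ is the curve
$v_{i+1}\circ w_{i+1}\circ w_i\circ v_i$. Note that it visits $w_{i+1}$ before
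$w_i$. We set
\[
  P=r_0\circ\hat U_1\circ r_1\circ\dots\circ\hat U_k\circ r_k,\qquad
  Q=\hat V_1\circ D_1\circ\hat V_2\circ\dots\circ D_{k-1}\circ\hat V_k .
\]

Suppose that $(U_j,V_j)$ accepts. The cost between $w_i$ and any vertex of
$\hat U_i$ is at most $(-27+1+1+25)\rho^2=0$. The $P$-walker passes $\hat U_i$
while the $Q$-walker waits on the vertex $w_i$ of $D_i$ if $i<j$, and on the
vertex $w_i$ of $D_{i-1}$ if $i>j$. It passes $\hat U_j$ together with $\hat V_j$.
These positions appear along $Q$ in the order of $i$. Before, between and after
them, the $Q$-walker advances while the $P$-walker waits on the appropriate $r_i$.
It then visits only vertices of $D_{i-1},\hat V_i,D_i,\hat V_{i+1},D_{i+1}$. Their
cost with $r_i$ is at most $(-625+1+24^2+25)\rho^2<0$. So $(P,Q)$ accepts.

Suppose that all pairs reject, and assume that there is a cheap traversal. We
claim that when the $P$-walker finishes $\hat U_i$, we have $i<k$ and the
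$Q$-walker has passed the midpoint of the middle edge of $D_i$. For $i=k$, this is
a contradiction. Consider the smallest $i$ for which the claim fails. While the
$P$-walker is on $\hat U_i$, the $Q$-walker is then between the midpoints of
$D_{i-1}$ and $D_i$, where a missing detour stands for the corresponding end of
$Q$. During this time, the origins of the walkers are at distance less than
$\sqrt{1+28\rho^2}<6\rho$. So the first origin coordinate of the $Q$-walker
differs from $iY$ by less than $7\rho<Y/2$. This excludes the second half of
$D_{i-1}$ and the first half of $D_i$. What remains is $\hat V_i$ with its
incident edges, which have lane $4\rho$ and height at least $-\rho^2$. By
Lemma~\ref{lem:sync}, $(U_i,V_i)$ does not reject, contrary to our assumption.

It remains to bound the sparsity. Cut either curve into $k$ parts, where the $i$th
part consists of the $i$th gadget and $O(1)$ further edges. Each part is
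$O(c)$-sparse, and its shadow lies within distance $O(\rho)$ of $(iYe_1,0)$.
Applying sparsity to a large enough ball of radius $O(\rho)$ shows that each part
has total weight $O(c\rho)$. A ball of radius $r\leq\rho$ meets the shadows of
$O(1)$ parts, each contributing $O(cr)$. A ball of radius $r>\rho$ meets the
shadows of $O(r/\rho)$ parts, each contributing $O(c\rho)$.
\end{proof}

\section{Lower bounds for $c$-packed curves}

The curves of Lemma~\ref{lem:core} overlap themselves heavily. As
in~\cite{CHUR26}, we use the origin coordinates to pull them apart. We start in
$\bR^4$, where the construction is simpler.

\subsection{Constructing the origin paths in $\bR^4$}

With two origin coordinates, each curve can have its own. Any point
$(-s^2,se_1,0)$ and any point $(-t^2,te_2,0)$ have cost exactly $0$, so these two
parabolas can serve as origin paths.

\begin{lemma}\label{lem:4d}
Let $d=4$, let $m,K,q\geq1$ be integers, and put $\rho=4qB^2K$. Given $A$ and $A'$
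of size at most $mK$, we can construct two $O(m)$-sparse $\rho$-gadgets with at
most $2qB^2mK$ vertices, in time linear in this bound. They accept if $(A,A')$ is
a YES instance and reject otherwise.
\end{lemma}

\begin{proof}
Take $G(A)$ and $G'(A')$, multiply all heights by $4$ and all lanes by $2$. This
multiplies all costs by $4$. Next, subdivide every edge into $2qB$ equal parts, so
that each edge changes the lane by at most $1/q$. In a YES instance the pair still
accepts: we replace each step by $2qB$ small steps and use that $\Phi$ is convex.
In a NO instance, every continuous traversal has a cost of at least $4$.

Number the vertices of each curve from $0$. Add $(-(i/m)^2,(i/m)e_1,0)$ to the
$i$th vertex of the first curve, and $(-(i/m)^2,(i/m)e_2,0)$ to the $i$th vertex
of the second. Since $i/m\leq\rho/2$, the results are $\rho$-gadgets. A point that
now has origin $se_1$ or $se_2$ has lost height $s^2+\eta$. Here $\eta$ is the
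error of interpolating $s^2$ linearly along an edge, so $0\leq\eta\leq1/4$, and
$\eta=0$ at vertices. As $\|se_1-te_2\|^2=s^2+t^2$, costs between vertices are
unchanged and all other costs drop by at most $1/2$. So the pair accepts in a YES
instance and rejects in a NO instance.

Each edge advances by $1/m$ along a fixed origin axis and has weight at most $3$.
A ball of radius $r\geq1$ meets at most $2rm+2$ shadows, so the curves are
$O(m)$-sparse.
\end{proof}

\subsection{Constructing the origin sites in $\bR^3$}

In $\bR^3$, both curves share a single origin coordinate. The points
$(\alpha-y^2,y,0)$ and $(\alpha'-y'^2,y',0)$ have cost $\alpha+\alpha'-2yy'$. This
cost vanishes precisely when a point, given by $(y,\alpha)$, lies on a line, given
by $(y',\alpha')$. We therefore want many incidences, and we take them from a
variant of Elekes's grid~\cite{Ele02}.

\begin{definition}
For an integer $K\geq1$, a \emph{site} is a pair of integers $\sigma=(x,a)$ with
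$0\leq x<K$ and $|a|\leq K^2$. Sites $(x,a)$ and $(x',a')$ are \emph{incident} if
$a+a'=xx'$.
\end{definition}

There are $\Theta(K^3)$ sites and $\Theta(K^4)$ incident pairs. We cannot use $x$
as the origin of a site, since many sites share this value. A projective
transformation separates them.

\begin{lemma}\label{lem:sites}
We can assign to each site $\sigma$ rationals $y_\sigma$ and $\alpha_\sigma$ with
$|y_\sigma|=O(K^3)$ and $|\alpha_\sigma|=O(K^6)$ such that:
\begin{enumerate}
\item The value $E(\sigma,\sigma')=\alpha_\sigma+\alpha_{\sigma'}-2y_\sigma y_{\sigma'}$
is $0$ if $\sigma$ and $\sigma'$ are incident, and has absolute value at least $1$
otherwise.
\item If $\sigma\neq\sigma'$, then $|y_\sigma-y_{\sigma'}|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=10K^2$. For $\sigma=(x,a)$ define
\[
  W=1+\frac xL+\frac a{2L^2},\qquad
  y_\sigma=\frac{2L\,(x+a/L)}{W},\qquad \alpha_\sigma=\frac{8L^2a}{W}.
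\]
We have $0.99\leq W\leq1.11$, which gives the bounds on $y_\sigma$ and
$\alpha_\sigma$. Let $W'$ be the corresponding value for $\sigma'=(x',a')$.
Expanding the products shows that
\[
  aW'+a'W-(x+a/L)(x'+a'/L)=a+a'-xx' .
\]
Hence $E(\sigma,\sigma')=8L^2(a+a'-xx')/(WW')$. Since $a+a'-xx'$ is an integer,
the first claim follows. For the second claim, we expand
\[
  \frac{WW'}{2L}\,(y_\sigma-y_{\sigma'})
  =(x-x')+\frac{a-a'}{L}-\frac{xa'-x'a}{2L^2}.
\]
If $x=x'$, the right-hand side equals $\frac{a-a'}{L}\bigl(1+\frac{x}{2L}\bigr)$.
If $x\neq x'$, its absolute value is at least $1-0.2-0.01$. In both cases the
absolute value is at least $1/L$. As $WW'\leq2$, we obtain
$|y_\sigma-y_{\sigma'}|\geq1$.
\end{proof}

\begin{lemma}\label{lem:3d}
Let $d=3$ and let $m,K\geq1$ be integers with $K^3\leq m$. Given $A$ and $A'$ of
size at most $mK^2$, we can construct two $O(B^2m)$-sparse $O(BK^3)$-gadgets with
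$O(BmK^3)$ vertices, in time linear in this bound. They accept if $(A,A')$ is a
YES instance and reject otherwise.
\end{lemma}

\begin{proof}
We first distribute the vectors over the sites. Cover $A$ by $K^2$ nonempty groups
$A_{x,i}$ of size at most $m$, where $0\leq x,i<K$. Cover $A'$ by groups
$A'_{x,i}$ in the same way. For $\sigma=(x,a)$, put
\[
  A_\sigma=A_{x,\ \lfloor a/K\rfloor\bmod K},\qquad A'_\sigma=A'_{x,\ a\bmod K}.
\]
Any two groups $A_{x,i}$ and $A'_{x',j}$ meet at a pair of incident sites. Indeed,
choose $a\in\{iK,\dots,iK+K-1\}$ with $a\equiv xx'-j\pmod K$, and let $a'=xx'-a$.
Then $|a'|\leq K^2$ and $a'\equiv j\pmod K$. So $(x,a)$ and $(x',a')$ are incident
sites that carry these two groups.

For each site $\sigma$, define the point $p_\sigma$ and its two mirror images
\[
  p_\sigma=(\alpha_\sigma-y_\sigma^2,\ y_\sigma,\ 0),\quad
  \bar p_\sigma=(-\alpha_\sigma-y_\sigma^2,\ y_\sigma,\ 0),\quad
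  \bar q_\sigma=(-\alpha_\sigma-y_\sigma^2,\ -y_\sigma,\ 0).
\]
Then $\Phi(p_\sigma,p_{\sigma'})=E(\sigma,\sigma')$ and
$\Phi(\bar p_\sigma,\bar q_{\sigma'})=-E(\sigma,\sigma')$. We move the curves of
Lemma~\ref{lem:core} to the sites and precede them by these points:
\[
  U_\sigma=\AND\bigl(p_\sigma,\ \bar p_\sigma,\ G(A_\sigma)+p_\sigma\bigr),\qquad
  V_\sigma=\AND\bigl(p_\sigma,\ \bar q_\sigma,\ G'(A'_\sigma)+p_\sigma\bigr).
\]
Here we regard all arguments as $\rho$-gadgets for one common $\rho=O(BK^3)$. Let
$P$ be the $\OR$ of all $U_\sigma$, and let $Q$ be the $\OR'$ of all $V_\sigma$.
These are $40\rho$-gadgets with $O(BmK^3)$ vertices.

Consider two sites $\sigma$ and $\sigma'$. If they are not incident, then
$E(\sigma,\sigma')\geq1$ or $-E(\sigma,\sigma')\geq1$. So the first or the second
pair of arguments rejects, and by Lemma~\ref{lem:and} so does
$(U_\sigma,V_{\sigma'})$. If they are incident, the first two pairs accept. Since
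$G(A_\sigma)$ and $G'(A'_{\sigma'})$ have origin $0$, the translations add exactly
$E(\sigma,\sigma')=0$ to every cost between them. Thus $(U_\sigma,V_{\sigma'})$
accepts if $(A_\sigma,A'_{\sigma'})$ is a YES instance, and rejects otherwise. As
any two groups meet at incident sites, Lemma~\ref{lem:or} shows that $(P,Q)$
accepts if $(A,A')$ is a YES instance and rejects otherwise.

Finally, we bound the sparsity of $P$; the argument for $Q$ is the same. The copy
of $G(A_\sigma)$ has at most $Bm$ edges. All of them have origin $y_\sigma$ and
weight at most $2B$. By the second claim of Lemma~\ref{lem:sites}, a ball of
radius $r\geq1$ meets the shadows of at most $3r$ such copies. Together, the
copies are thus $6B^2m$-sparse. The other edges of $P$ may be long, but there are
only $O(1)$ of them per site. They add $O(K^3)=O(m)$ to the sparsity.
\end{proof}

\subsection{Lower bounds for $(1+\eps)$-approximation algorithms}

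We now combine these constructions with Lemmas~\ref{lem:embed}
and~\ref{lem:chain}. The algorithms below only need to work for the stated values
of $c$ and $\eps$.

\begin{theorem}\label{thm:3d}
Fix $0<\gamma\leq1$, $\beta>0$ and $\delta>0$, and let $c=n^\gamma$ and
$\eps=n^{-\beta}$. Under OVH, the continuous or discrete Fréchet distance of two
$c$-packed curves with $n$ vertices in $\bR^3$ cannot be $(1+\eps)$-approximated
in time
\[
  O\Bigl(\bigl(cn\cdot\min\{c,\ n/c,\ \eps^{-1/4}\}^{1/3}\bigr)^{1-\delta}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:4d}
There is an absolute constant $c_0$ for which the following holds. Fix
$0\leq\gamma\leq1$, $\beta>0$ and $\delta>0$, and let $c=c_0n^\gamma$ and
$\eps=n^{-\beta}$. Under OVH, the continuous or discrete Fréchet distance of two
$c$-packed curves with $n$ vertices in $\bR^4$ cannot be $(1+\eps)$-approximated
in time $O\bigl(\min\{cn/\eps^{1/4},\ n^2\}^{1-\delta}\bigr)$.
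\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:3d} and~\ref{thm:4d}]
Let $\xi=\frac13\min\{\gamma,1-\gamma,\beta/4\}$ if $d=3$, and
$\xi=\min\{1-\gamma,\beta/4\}$ if $d=4$. Put $\theta=1+\gamma+\xi>1$. In both
theorems, the running time in question is $O(n^{\theta(1-\delta)})$. Suppose that
an algorithm achieves it, and consider an Orthogonal Vector instance $(A,A')$ of
size $N$. Set
\[
  \nu=N^{2/\theta},\qquad m=\lceil\nu^\gamma\rceil,\qquad K=\lfloor\nu^\xi\rfloor,
  \qquad R=\begin{cases}K^3&\text{if }d=3,\\ K&\text{if }d=4.\end{cases}
\]
By the choice of $\xi$ we have $mR\leq2\nu$ and $R^4\leq\nu^\beta$. If $d=3$, we
also have $K^3\leq m$.

Lemma~\ref{lem:3d} (for $d=3$) and Lemma~\ref{lem:4d} with $q=1$ (for $d=4$) both
handle sets of size $N_0=m\sqrt{RK}$. Both produce $O(B^2R)$-gadgets with
$O(B^2mR)$ vertices. Split $A$ and $A'$ into at most $\lceil N/N_0\rceil$ blocks
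of size at most $N_0$, and apply the lemma to each of the $k$ pairs of blocks.
Since $N^2=\nu^{1+\gamma+\xi}\leq2\nu mK$, we have
\[
  k=O\bigl(1+N^2/N_0^2\bigr)=O\bigl(1+\nu/(mR)\bigr)=O\bigl(\nu/(mR)\bigr).
\]
Join the $k$ pairs of gadgets by Lemma~\ref{lem:chain}, and map the result to
$\bR^d$ by Lemma~\ref{lem:embed} with $H=O(B^4R^2)$. We obtain two curves with the
following properties:
\begin{itemize}
\item They have $O(B^2\nu)$ vertices.
\item They are $O(B^2\nu^\gamma)$-packed if $d=3$. They are $c_0\nu^\gamma$-packed,
for an absolute constant $c_0$, if $d=4$.
\item A $(1+\eps_0)$-approximation of their distance decides $(A,A')$, where
$\eps_0=\Omega(B^{-8}R^{-4})=\Omega(B^{-8}\nu^{-\beta})$.
\end{itemize}
Choose $n=\lceil(2B)^C\nu\rceil$, for a large enough constant $C$ that depends on
$\beta$ and $\gamma$. Then the curves have at most $n$ vertices and
$n^{-\beta}\leq\eps_0$. They are also $c$-packed; for $d=3$ this uses $\gamma>0$.
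Repeat the last vertex of each curve until it has $n$ vertices, and run the
assumed algorithm. The construction takes $N^{2/\theta}b^{O(1)}$ time and the
algorithm takes $N^{2-2\delta}b^{O(1)}$ time. Since $\theta>1$, this refutes OVH.
\end{proof}

\subsection{Lower bounds for exact algorithms}

An exact algorithm is a $(1+\eps)$-approximation for every $\eps$, so we obtain
the answer to both halves of Bringmann's question.

\begin{corollary}\label{cor:exact}
Assume OVH and fix $\delta>0$. The following holds for the continuous and the
discrete Fréchet distance of $c$-packed curves.
\begin{enumerate}
\item In $\bR^3$, for $c=n^\gamma$ with $0<\gamma\leq1$, no exact algorithm runs
in time $O(\min\{c^{4/3}n,\,c^{2/3}n^{4/3}\}^{1-\delta})$.
\item No $(1+\eps)$-approximation runs, for all $c$ and $\eps$, in time
$O((cn/\eps^{1/12})^{1-\delta})$ in $\bR^3$, or in time
$O((cn/\eps^{1/4})^{1-\delta})$ in $\bR^4$.
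\item In $\bR^3$ and $\bR^4$, neither an exact algorithm nor a
$(1+\eps)$-approximation runs in time $\widetilde O(cn)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:3d} with $\beta=4$. For the second, use
Theorem~\ref{thm:3d} with $\gamma=1/2$ and $\beta=2$, and Theorem~\ref{thm:4d}
with $\gamma=0$ and $\beta=4$. These choices exclude time $O(n^{5/3-\delta})$ and
$O(n^{2-\delta})$, while $cn$ is $n^{3/2}$ and $O(n)$ respectively. This also
gives the third claim.
\end{proof}

In $\bR^4$, exact computation remains hard for curves that are almost straight.

\begin{theorem}\label{thm:straight}
Fix $\kappa>1$ and $\delta>0$. Under OVH, the continuous or discrete Fréchet
distance of two $\kappa$-straight curves with $n$ vertices in $\bR^4$ cannot be
computed in time $O(n^{2-\delta})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:4d} to the entire instance, with $m=1$, $K=N$ and a constant
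$q$ such that $1+2/q\leq\kappa$. Map the result to $\bR^4$ by
Lemma~\ref{lem:embed} with $H=\rho^2$. The curves have $Nb^{O(1)}$ vertices, and
their distance decides the instance. It remains to show that they are
$\kappa$-straight.

Along a flat edge, the origin advances by $1$ along a fixed axis and the lane
changes by at most $1/q$. The height changes by at most $4B/q\leq\rho$ due to the
original curve, and by at most $\rho$ due to the parabola. After scaling the image
by $1/\tau$, the first coordinate thus changes by at most
$2\rho\cdot\tau/2=1/(2\rho)\leq1/q$. So every part of an edge is at most $1+2/q$
times as long as its advance along the axis. Summing over edges, the same holds
for every subcurve. The advance of a subcurve is at most the distance between its
endpoints.
\end{proof}

\section{Conclusion}

Under OVH, $c$-packed curves in $\bR^3$ and $\bR^4$ admit no
$\widetilde O(cn)$-time algorithm for the Fréchet distance, exact or
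$(1+\eps)$-approximate. Our bound for exact algorithms in $\bR^4$ is tight. We do
not determine the optimal exponent of $1/\eps$ in either dimension, and our bound
in $\bR^3$ says nothing for constant $c$. Our method also does not reach the
plane, where no coordinate is left for the origins.

\appendix
\section{Lower bounds under a weaker hypothesis}\label{app:formula}

Abboud and Bringmann~\cite{AB18} reduce the following \emph{Formula-Pair} problem
to the Fréchet distance of general curves. We are given two sets $A$ and $A'$ of
at most $N$ vectors in $\{0,1\}^b$, and a formula $F(u,u')$ with binary $\wedge$
and $\vee$ gates. The formula has $O(b)$ leaves, each a possibly negated bit of
$u$ or of $u'$. The instance is a YES instance if $F(u,u')$ is true for some
$u\in A$ and $u'\in A'$. The Orthogonal Vector problem is the special case
$F=\bigwedge_j(\neg u_j\vee\neg u'_j)$.

\begin{theorem}
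Theorems~\ref{thm:3d}, \ref{thm:4d} and~\ref{thm:straight} and
Corollary~\ref{cor:exact} remain true if we replace OVH by the assumption that for
no $\delta>0$ can Formula-Pair be solved in $N^{2-\delta}b^{O(1)}$ time.
\end{theorem}

\begin{proof}
Our reductions use orthogonality only through Lemma~\ref{lem:core}, so it suffices
to prove that lemma for a formula $F$. By Spira's theorem~\cite{Spi71}, we can
convert $F$ in polynomial time into an equivalent formula of depth $O(\log b)$.
For each subformula we construct gadgets $U(u)$ and $V(u')$ with origin $0$ that
accept if the subformula is true and reject if it is false. Write $o_h=(h,0,0)$.

For a leaf that reads $u$, let $V=o_0$, and let $U=o_0$ if the leaf is true and
$U=o_1$ if it is false. A leaf that reads $u'$ is symmetric. For an $\wedge$ gate
whose inputs have gadgets $(U_1,V_1)$ and $(U_2,V_2)$, take $U=\AND(U_1,U_2)$ and
$V=\AND(V_1,V_2)$. For an $\vee$ gate, take
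\begin{align*}
  U&=\OR\bigl(\AND(o_1,o_0,U_1),\ \AND(o_0,o_1,U_2)\bigr),\\
  V&=\OR'\bigl(\AND(o_{-1},o_0,V_1),\ \AND(o_0,o_{-1},V_2)\bigr).
\end{align*}
When the $i$th argument of $\OR$ is paired with the $i$th argument of $\OR'$, both
leading pairs of points have cost $0$. In the two mixed pairings, one leading pair
is $(o_1,o_0)$ and has cost $1$. Correctness thus follows from
Lemmas~\ref{lem:and} and~\ref{lem:or}.

Each level multiplies $\rho$ by at most $40$ and the number of vertices by at most
a constant. At the root, both are therefore $b^{O(1)}$. As before, $G(A)$ is the
$\OR$ of all $U(u)$, and $G'(A')$ is the $\OR'$ of all $V(u')$.
\end{proof}

\end{document}
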